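\documentclass{article}

\usepackage{fullpage,bm,amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Sharp Guarantees for Recovering Total Variation Classes\\ in the Uniform Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we study how accurately $M$ linear measurements determine, in the uniform norm, a signal whose mixed derivative is bounded in $L_1$. We prove that, for every dimension $d$ and every smoothness $r>1$, the Kolmogorov, Gelfand and linear widths of the mixed Sobolev class $W^r_1(\T^d)$ in $L_\infty$ have the exact order $M^{-r+1/2}(\log M)^{(d-1)r}$. For $d\geq2$, this settles the case $p=1$ of an open problem in hyperbolic cross approximation, where the earlier bounds differed by a factor $\sqrt{\log M}$. We remove the same factor for signals of bounded total variation on $N$ points: the optimal error has order $\log(2N/M)/\sqrt M$ whenever $N^{\kappa}\leq M\leq N/2$, for any fixed $\kappa>0$. This determines the approximate rank of the greater-than matrix for every polynomially small error. The case of constant error remains open. Our measurements are explicit. They are obtained by decomposing the signal into dyadic levels and letting many levels share one Reed--Solomon code.
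\end{abstract}

\section{Introduction}
Piecewise constant profiles, distribution functions and splines all have a derivative with small $\ell_1$ norm. A basic question, both in compressed sensing and in approximation theory, is how well a few linear measurements determine such a signal. If the error is measured in the uniform norm, then every entry has to be recovered. Random constructions pay for this with a union bound over the entries, and it is often unknown whether the resulting logarithmic factor is needed.

Let $\bm x\in\mathbb R^N$, and let $[D\bm x]_i=x_i-x_{i-1}$ with $x_0=0$. We call $\|D\bm x\|_1$ the \emph{total variation (TV)} of $\bm x$. For a $d$-dimensional signal $\bm x\in\mathbb R^{N^d}$ we use the mixed difference $D_d=D^{\otimes d}$. Given $\bm y=A\bm x$, where $A$ has $M$ rows, TV minimization returns a solution of
\begin{equation}\label{eq:TV}
\min_{\bm x'}\|D_d\bm x'\|_1\qquad\text{subject to}\quad A\bm x'=\bm y .
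\end{equation}
Up to a factor $2$, the smallest worst-case error of this or any other method on the unit TV ball is
\begin{equation}\label{eq:E}
E_M(N,d)=\inf_{A}\ \sup\{\|\bm z\|_\infty:\ A\bm z=\bm 0,\ \|D_d\bm z\|_1\leq1\}.
\end{equation}

The quantity $E_M(N,1)$ is also the smallest entrywise error with which a matrix of rank $M$ approximates the greater-than matrix $G=D^{-1}$, whose entries are $G(t,i)=1\{i\leq t\}$. The least rank that achieves error $\epsilon$ is called the $\epsilon$-rank of $G$. It was studied by Alon, Lee, Shraibman and Vempala \cite{ALSV} and by Kashin, Malykhin and Ryutin \cite{KMR}. For constant $\epsilon<1/2$, it lies between constant multiples of $\log^2N$ and $\log^3N$. The upper bound comes from a random projection (see \cite{LS}), which in general gives
\begin{equation}\label{eq:random}
E_M(N,d)\leq C\,\frac{(\log N)^{d+1/2}}{\sqrt M}.
\end{equation}
The factorization norm argument behind the lower bound stops at the exponent $d$. For the related problem of releasing prefix sums privately, the exponent $3/2$ was recently shown to be necessary \cite{BDL}.

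The same gap appears for smoother signals. Let $\T=\mathbb R/\mathbb Z$, fix $r>1$ and $\alpha\in\mathbb R$, and put
$$
F(\bm x)=\prod_{i=1}^d\Big(1+2\sum_{k\geq1}k^{-r}\cos(2\pi kx_i-\alpha\pi/2)\Big),\qquad
W^r_p=\{F*\varphi:\ \|\varphi\|_p\leq1\}.
$$
This is the class of functions on $\T^d$ whose mixed derivative of order $r$ is bounded in $L_p$. Finding its widths in $L_\infty$ is a long-standing problem when $d\geq2$; see \cite{DTU,Tbook}. Temlyakov \cite{T96} solved it for $d=2$ and $p\geq2$, where the Kolmogorov width in $L_\infty$ exceeds that in $L_2$ by a factor $\sqrt{\log M}$. The range $1\leq p<2$ is among the open problems in \cite{DTU}. For $p=1$, the width in $L_2$ has order $M^{-r+1/2}(\log M)^{(d-1)r}$. To our knowledge, the best upper bound in $L_\infty$ has been the one given by the probabilistic method, which is larger by $\sqrt{\log M}$.

In this paper, we settle the case $p=1$ in every dimension. The Kolmogorov, Gelfand and linear widths of $W^r_1$ in $L_\infty$ all have the order
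$$
M^{-r+1/2}(\log M)^{(d-1)r}.
$$
Thus the extra factor, which is necessary for $d=2$ and $p\geq2$, is absent for $p=1$. On the grid, we prove that the exponent $d+1/2$ in \eqref{eq:random} can be replaced by $d$, and by nothing smaller, whenever $N^\kappa\leq M\leq N^{d-\kappa}$. For $d=1$ we find the exact order up to $M=N/2$, and we improve on \eqref{eq:random} as soon as $\log M\gg(\log N)^{2/3}$. We do not close the gap between $\log^2N$ and $\log^3N$ for constant $\epsilon$, and we do not treat $1<p<2$.

Our starting point is the analysis of TV minimization by Cai and Xu \cite{CaiXu}. They control the null space of $A$ by splitting a signal into dyadic levels, using the fact that the total variation bounds the $\ell_1$ norm of each level separately. Every level is then paired with a maximum of Gaussian variables, at a cost of $\sqrt{\log N}$. We keep the decomposition and the bound on each level, and we replace the Gaussian maximum by a count of the roots of a polynomial.

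For a single level, that is, for the identity matrix, such algebraic constructions go back to Kashin \cite{Kashin} and H\"ollig \cite{Hollig}; see also \cite{DeVore,NNW}. Ganguly and Majumder \cite{GM} applied a construction of this kind to range sums, one level at a time. When the levels are coded separately, however, their errors may add up at the same point, and the result is no better than a random projection. The new ingredient here is to give the levels \emph{disjoint sets of evaluation points of one code}. At any given point, only a bounded number of levels can then make an error. Our lower bounds use standard spectral arguments and are included to show sharpness.

Section \ref{sec:1d} develops the construction and applies it to one-dimensional signals. Section \ref{sec:lower} contains the lower bound on the grid. Section \ref{sec:multi} treats multidimensional signals and proves the result on $W^r_1$. Section \ref{sec:conclusion} lists the remaining questions.

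\section{One-dimensional Signals}\label{sec:1d}
In this section, we prove the upper bound in the following theorem. The tools are stated for every $d$, since we use them again in Section \ref{sec:multi}. Throughout, $\log$ has base $2$. The constants $c,C>0$, and those implied by $\asymp$, may depend on $d$, $r$, $\alpha$ and $\kappa$ only.

\begin{theorem}\label{thm:1d}
For $2\leq M\leq N/2$,
\begin{equation}\label{eq:1dupper}
E_M(N,1)\leq C\Big(\frac{\log N}{\log M}\Big)^{3/2}\,\frac{\log(2N/M)}{\sqrt M}.
\end{equation}
If $0<\kappa<1$ is fixed and $N^\kappa\leq M\leq N/2$, then
$$
E_M(N,1)\asymp\frac{\log(2N/M)}{\sqrt M}.
$$
\end{theorem}

Solving for $M$ shows that, for $\epsilon\leq N^{-\kappa}$ and large $N$, the $\epsilon$-rank of the greater-than matrix has order
$$
\min\{N,\ \epsilon^{-2}\log^2(2+\epsilon^2N)\}.
$$

\subsection{The Null Space Condition for Recovery in the Uniform Norm}
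A \emph{kernel} is a real or complex function $K(x,y)$ on a product of two sets. We write $\|K\|_\infty=\sup|K(x,y)|$. The rank of $K$ is the least number of products $g(x)h(y)$ whose sum is $K$. Let $G_d=G^{\otimes d}=D_d^{-1}$. The following duality is standard.

\begin{theorem}\label{thm:null}
There is a matrix $A$ with $M$ rows such that
\begin{equation}\label{eq:null}
\|\bm z\|_\infty\leq\epsilon\|D_d\bm z\|_1\qquad\text{whenever }A\bm z=\bm 0
\end{equation}
if and only if there is a real matrix $K$ of rank at most $M$ with $\|G_d-K\|_\infty\leq\epsilon$. Under \eqref{eq:null}, every solution $\hat{\bm x}$ of \eqref{eq:TV} satisfies $\|\hat{\bm x}-\bm x\|_\infty\leq2\epsilon\|D_d\bm x\|_1$.
\end{theorem}

\begin{proof}
Given $K$, write $K=UV$, where $V$ has $M$ rows, and take $A=VD_d$. If $A\bm z=\bm 0$, then $\bm z=(G_d-K)D_d\bm z$, and \eqref{eq:null} follows.

Conversely, \eqref{eq:null} says that each row of $G_d$, as a functional on $\ell_1$, has norm at most $\epsilon$ on the null space of $AG_d$. By the Hahn--Banach theorem, the row agrees on this null space with a vector whose entries are at most $\epsilon$ in magnitude. The difference between the row and this vector lies in the row space of $AG_d$. These differences are the rows of $K$.

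For the last claim, apply \eqref{eq:null} to $\hat{\bm x}-\bm x$ and use $\|D_d\hat{\bm x}\|_1\leq\|D_d\bm x\|_1$.
\end{proof}

No method has a worst-case error below $E_M(N,d)$, because $\bm z$ and $-\bm z$ in \eqref{eq:E} give the same measurements. Our task is therefore to approximate $G_d$ by a matrix of low rank.

\subsection{Compression of Many Levels via One Polynomial Code}
An \emph{envelope} is a finite family of nonnegative functions $\Omega_b(x)$, $\Psi_b(y)$ such that
$$
\sum_b\Omega_b(x)\leq1,\qquad\sum_b\Psi_b(y)\leq1\qquad\text{for all }x,y.
$$
We call the indices $b$ \emph{blocks}. A kernel $K$ has a \emph{block form} over this envelope, with $U$ \emph{terms} and \emph{weight} $\gamma$, if
\begin{equation}\label{eq:block}
K(x,y)=\sum_{u=1}^U\gamma_u\sum_b g_{u,b}(x)h_{u,b}(y),\qquad
|g_{u,b}|\leq\Omega_b,\quad |h_{u,b}|\leq\Psi_b,
\end{equation}
where $\gamma_u>0$ and $\sum_u\gamma_u\leq\gamma$. Three properties follow directly from the definition.
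\begin{itemize}
\item A kernel of weight $\gamma$ satisfies $\|K\|_\infty\leq\gamma$.
\item When kernels over the same envelope are added, their numbers of terms add and their weights add.
\item A tensor product of block forms is a block form over the product envelope. The numbers of blocks, the numbers of terms and the weights multiply.
\end{itemize}

\begin{theorem}\label{thm:code}
Let $K$ have the form \eqref{eq:block}. Suppose that $q\geq2U$ is a prime and that there are at most $q^{\Delta}$ blocks, where $\Delta\geq1$ is an integer. Then there is a kernel $\widetilde K$ of rank at most $q^2$ with
$$
\|K-\widetilde K\|_\infty\leq\frac{2(\Delta-1)\gamma}{q}.
$$
The factors of $\widetilde K$ are real linear combinations of the $g_{u,b}$ and of the $h_{u,b}$, respectively.
\end{theorem}

\begin{proof}
Assign to the blocks distinct polynomials $P_b$ over $\mathbb F_q$ of degree less than $\Delta$. Choose pairwise disjoint sets $S_u\subset\mathbb F_q$ with $|S_u|=\lceil q\gamma_u/(2\gamma)\rceil$. This is possible because these sizes add up to at most $q/2+U\leq q$. Define
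$$
\widetilde K(x,y)=\sum_u\frac{\gamma_u}{|S_u|}\sum_{\xi\in S_u}\sum_{v\in\mathbb F_q}
\Big(\sum_{b:\,P_b(\xi)=v}g_{u,b}(x)\Big)\Big(\sum_{b':\,P_{b'}(\xi)=v}h_{u,b'}(y)\Big).
$$
There is at most one product for each pair $(\xi,v)$, so the rank is at most $q^2$.

Expand the products. The pairs with $b=b'$ give exactly $K$. Hence
$$
\widetilde K(x,y)-K(x,y)=\sum_{b\neq b'}\sum_u\frac{\gamma_u}{|S_u|}\,
\big|\{\xi\in S_u:P_b(\xi)=P_{b'}(\xi)\}\big|\;g_{u,b}(x)h_{u,b'}(y).
$$
We have $\gamma_u/|S_u|\leq2\gamma/q$. For $b\neq b'$, the polynomial $P_b-P_{b'}$ has at most $\Delta-1$ roots. Since the sets $S_u$ are disjoint, this bounds the number of agreements over \emph{all} $u$ together. Therefore
$$
|\widetilde K(x,y)-K(x,y)|\leq\frac{2\gamma}{q}(\Delta-1)\sum_{b\neq b'}\Omega_b(x)\Psi_{b'}(y)\leq\frac{2(\Delta-1)\gamma}{q}.\qedhere
$$
\end{proof}

We now apply this to windows of consecutive levels. We say that kernels $K_0,\ldots,K_L$ are \emph{multiscale with weights} $\lambda_0,\ldots,\lambda_L$ if the following holds for every integer $0\leq a\leq L$. There is an envelope with at most $7\cdot2^a$ blocks over which each $K_s$ with $s\geq a$ has a block form with at most $7\cdot2^{s-a}$ terms and weight $\lambda_s$.

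\begin{theorem}\label{thm:multiscale}
Let $K_0,\ldots,K_L$ be multiscale with weights $\lambda_s$. Let $\mathcal S\subset\{0,\ldots,L\}^d$ and $M\geq2$, and put
$$
K=\sum_{\bm s\in\mathcal S}K_{s_1}\otimes\cdots\otimes K_{s_d},\qquad
\Gamma=\sum_{\bm s\in\mathcal S}\lambda_{s_1}\cdots\lambda_{s_d},\qquad
T=1+\frac{L}{\log M}.
$$
Then there is a kernel $\widetilde K$ of rank at most $M$ with
$$
\|K-\widetilde K\|_\infty\leq C\,T^{1+d/2}\,\frac{\Gamma}{\sqrt M},
$$
where $C$ depends only on $d$. If the factors in the block forms are real, or are trigonometric polynomials, then so are the factors of $\widetilde K$.
\end{theorem}

\begin{proof}
Since $\|K\|_\infty\leq\Gamma$, we can take $\widetilde K=0$ if $M<T^{d+2}$ or if $M$ is below a constant $M_0(d)$. Assume that neither holds, and let
$$
w=\Big\lfloor\frac{\log M}{2d(d+2)}\Big\rfloor\geq1 .
$$
Split $\{0,\ldots,L\}$ into $J\leq1+L/w\leq CT$ windows $[jw,(j+1)w)$. The products of windows split $\mathcal S$ into at most $J^d$ groups.

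Fix a group. In each coordinate, use the envelope for which $a$ is the left end of the window. The part of $K$ that belongs to the group then has a block form with at most $(7\cdot2^L)^d$ blocks and with
$$
U\leq(7\cdot2^w)^d\leq7^dM^{1/(2(d+2))}
$$
terms. The weights of the groups add up to $\Gamma$.

Let $Q=(M/J^d)^{1/2}$. From $T^{d+2}\leq M$ we get $Q\geq cM^{1/(d+2)}$. By Bertrand's postulate there is a prime $q\in[Q/2,Q]$. If $M_0(d)$ is large enough, then $q\geq2U$ and $\log q\geq c\log M$. Thus Theorem \ref{thm:code} applies to every group with
$$
\Delta=\Big\lceil\frac{d(L+\log7)}{\log q}\Big\rceil\leq CT .
$$
The sum of the resulting approximations has rank at most $J^dq^2\leq M$. Its error is at most $2\Delta\Gamma/q\leq CT\,J^{d/2}\,\Gamma/\sqrt M$, which gives the claim.
\end{proof}

\subsection{Recovery Error via the Dyadic Decomposition}\label{sec:dyadic}
Choose $L$ with $N\leq2^L<2N$. It suffices to approximate the greater-than matrix of size $2^L$, which contains that of size $N$. Index its rows and columns by binary strings $t=t_1\cdots t_L$ and $i=i_1\cdots i_L$, with the most significant digit first. Sorting the pairs $i\leq t$ by the length of their common prefix gives
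\begin{equation}\label{eq:dyadic}
G=\sum_{s=0}^LK_s,
\end{equation}
where $K_L$ is the identity and, for $s<L$,
$$
K_s(t,i)=1\{t_1\cdots t_s=i_1\cdots i_s\}\,1\{t_{s+1}=1\}\,1\{i_{s+1}=0\}.
$$
The matrix $K_s$ has rank $2^s$.

Applied to $D\bm x$, the identity \eqref{eq:dyadic} splits $\bm x$ into dyadic levels. The coefficients of level $s$ are sums of $D\bm x$ over disjoint intervals, so their $\ell_1$ norm is at most $\|D\bm x\|_1$. This is the analogue of the bound on Haar coefficients in \cite{CaiXu}. In our terms, it says that every level has weight $1$, as we now check.

Fix $a\leq s$. Take the strings $b\in\{0,1\}^a$ as blocks, and let $\Omega_b=\Psi_b$ be the indicator of having the prefix $b$. For $u=(u_{a+1},\ldots,u_s)\in\{0,1\}^{s-a}$, let $\chi_u(t)=(-1)^{u_{a+1}t_{a+1}+\cdots+u_st_s}$. Then
$$
1\{t_1\cdots t_s=i_1\cdots i_s\}=\sum_u2^{a-s}\sum_b\big(\Omega_b(t)\chi_u(t)\big)\big(\Psi_b(i)\chi_u(i)\big).
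$$
Multiplying by $1\{t_{s+1}=1\}\,1\{i_{s+1}=0\}$ preserves this form. So $K_0,\ldots,K_L$ are multiscale with weights $\lambda_s=1$, and all factors are real.

We can now prove \eqref{eq:1dupper}. The bound is trivial for $M<8$, so let $M\geq8$ and $\ell=\lfloor\log M\rfloor-2$. We keep the levels $s\leq\ell$ exactly, which takes rank at most $M/2$. The other levels have total weight
$$
\Gamma=L-\ell\leq C\log(2N/M).
$$
We approximate their sum by Theorem \ref{thm:multiscale}, with $d=1$ and rank $\lfloor M/2\rfloor$. Since $T\leq C\log N/\log M$, Theorem \ref{thm:null} gives \eqref{eq:1dupper}.

\section{Lower Bound on the Recovery Error}\label{sec:lower}
The next bound holds for every measurement matrix. Its proof compares the nuclear norm $\|\cdot\|_*$ with the Frobenius norm $\|\cdot\|_F$, a standard device for approximate rank \cite{LS,ALSV}.

\begin{theorem}\label{thm:lower}
Let $n\geq B\geq3$ be integers with $nB\leq N$, and let $M\leq n^d$. Then
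$$
E_M(N,d)\geq\frac{\big(\pi^{-1}\ln(B/3)\big)^d-1}{2n^{d/2}}.
$$
\end{theorem}

\begin{proof}
Let $K$ have rank at most $M$, and let $R=G_d-K$ satisfy $\|R\|_\infty\leq\epsilon$. By passing to a submatrix, we may assume that $N=nB$. Let $\Pi$ be the orthogonal projection of $\mathbb R^B$ onto the vectors with mean zero, and let $P=(I_n\otimes\Pi)^{\otimes d}$.

The off-diagonal $B\times B$ blocks of $G$ are constant. Hence $PG_dP$ is block diagonal, with $n^d$ blocks equal to $H^{\otimes d}$. Here $H=\Pi G^{(B)}\Pi$, and $G^{(B)}$ is the greater-than matrix of size $B$. The singular values of $G^{(B)}$ are known to be
$$
\Big(2\sin\frac{(2j-1)\pi}{4B+2}\Big)^{-1}\geq\frac{B}{\pi j},\qquad j=1,\ldots,B.
$$
Since $H-G^{(B)}$ has rank at most $2$, interlacing gives
$$
\|H\|_*\geq\frac B\pi\sum_{j=3}^B\frac1j\geq\frac B\pi\ln(B/3).
$$
We also have $\|H\|_F\leq B$.

Each diagonal block of $PRP$ has size $B^d$ and Frobenius norm at most $\epsilon B^d$. Its nuclear norm is therefore at most $\epsilon B^{3d/2}$. The nuclear norm of a matrix is at least the sum of the nuclear norms of its diagonal blocks, so
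$$
\|PKP\|_*\geq n^d\big(\|H\|_*^d-\epsilon B^{3d/2}\big).
$$
On the other hand, $PKP$ has rank at most $n^d$, so
$$
\|PKP\|_*\leq n^{d/2}\big(\|PG_dP\|_F+\|R\|_F\big)\leq n^{d/2}\big(n^{d/2}B^d+\epsilon n^dB^d\big).
$$
Dividing the last two displays by $(nB)^d$ yields
$$
\big(\pi^{-1}\ln(B/3)\big)^d\leq1+\epsilon\big(n^{d/2}+B^{d/2}\big)\leq1+2\epsilon n^{d/2}.
$$
The claim follows from Theorem \ref{thm:null}.
\end{proof}

We now finish the proof of Theorem \ref{thm:1d}. Let $N^\kappa\leq M\leq N/2$. The upper bound follows from \eqref{eq:1dupper}. For the lower bound, take $n=M$ and $B=\min\{M,\lfloor N/M\rfloor\}$, so that $B\geq\lfloor N/M\rfloor^\kappa$. If $N/M$ exceeds a large constant depending on $\kappa$, then Theorem \ref{thm:lower} gives $E_M(N,1)\geq c\log(2N/M)/\sqrt M$.

Suppose instead that $N/M$ is bounded. If $K$ has rank at most $M$ and $\|G-K\|_\infty\leq\epsilon$, then $\|I-KD\|_\infty\leq2\epsilon$. Hence
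$$
4\epsilon^2N^2\geq\|I-KD\|_F^2\geq N-M\geq N/2,
$$
and $\epsilon\geq(8N)^{-1/2}\geq c\log(2N/M)/\sqrt M$. This completes the proof.

\section{Extension to Multidimensional Signals}\label{sec:multi}
In this section, we use Theorem \ref{thm:multiscale} for general $d$. We first treat signals on the grid and then the classes $W^r_1$.

\subsection{Signals with Bounded Mixed Variation}

\begin{theorem}\label{thm:grid}
For $2\leq M\leq N^d$,
$$
E_M(N,d)\leq C\Big(\frac{\log N}{\log M}\Big)^{1+d/2}\,\frac{(\log N)^d}{\sqrt M}.
$$
If $\kappa>0$ is fixed and $N^\kappa\leq M\leq N^{d-\kappa}$, then $E_M(N,d)\asymp(\log N)^d/\sqrt M$.
\end{theorem}

\begin{proof}
By \eqref{eq:dyadic}, $G_d$ is the sum of $K_{s_1}\otimes\cdots\otimes K_{s_d}$ over $\bm s\in\{0,\ldots,L\}^d$. The upper bound is Theorem \ref{thm:multiscale} with $\Gamma=(L+1)^d$.

For the lower bound, use Theorem \ref{thm:lower} with $n=\lceil M^{1/d}\rceil$ and $B=\min\{n,\lfloor N/n\rfloor\}$. For large $N$ we have $B\geq N^{\kappa/d}/4$, which gives the claim. The finitely many remaining cases only affect the constant, since $E_M(N,d)>0$ for $M<N^d$.
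\end{proof}

The rows of $G_d$ are the indicators of boxes anchored at a corner. So Theorem \ref{thm:grid} also gives the optimal error of a deterministic linear sketch for orthogonal range counting in this range of $M$.

\subsection{Widths of the Mixed Sobolev Class in the Uniform Norm}
We recall the three widths of a class $W\subset C(\T^d)$ in $L_\infty$.
\begin{itemize}
\item The Kolmogorov width is the infimum of $\sup_{f\in W}\inf_{g\in V}\|f-g\|_\infty$ over subspaces $V\subset L_\infty$ of dimension at most $M$.
\item The Gelfand width is the infimum of $\sup\{\|f\|_\infty:f\in W,\ l_1(f)=\cdots=l_M(f)=0\}$ over continuous functionals $l_j$ on $C(\T^d)$. It is the analogue of \eqref{eq:E}.
\item The linear width is the infimum of $\sup_{f\in W}\|f-Sf\|_\infty$ over bounded operators $S$ on $C(\T^d)$ of rank at most $M$. It is at least as large as each of the other two.
\end{itemize}
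The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $r>1$ and $\alpha\in\mathbb R$. For $M\geq2$, the Kolmogorov, Gelfand and linear widths of $W^r_1$ in $L_\infty(\T^d)$ all have the order
$$
M^{-r+1/2}(\log M)^{(d-1)r}.
$$
The upper bound is attained by an operator of the form $Sf=\sum_{j=1}^M\langle f,\tilde h_j\rangle g_j$, where $g_j$ and $\tilde h_j$ are trigonometric polynomials.
\end{theorem}

We divide the proof into three parts. We first show that the dyadic frequency bands of $F$ are multiscale, and then prove the upper and lower bounds.

\paragraph{The dyadic levels are multiscale.}
Write $e(z)=e^{2\pi iz}$, and let $\|z\|$ be the distance from $z$ to $\mathbb Z$. Fix a smooth function $m$ on $\mathbb R$ with
$$
m(0)=1,\qquad m(\xi)=|\xi|^{-r}e^{-i\alpha\pi\,\mathrm{sgn}(\xi)/2}\quad\text{for }|\xi|\geq1 .
$$
Each factor of $F$ is then $\sum_km(k)e(kz)$. Fix a smooth function $\eta$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
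$$
m_0=m\eta,\qquad m_s(\xi)=m(\xi)\big(\eta(2^{-s}\xi)-\eta(2^{1-s}\xi)\big)\quad(s\geq1).
$$
Then $\sum_sm_s=m$, the function $m_s$ is supported in $|\xi|\leq2^{s+1}$, and
\begin{equation}\label{eq:symbol}
|m_s^{(\nu)}(\xi)|\leq C2^{-(r+\nu)s},\qquad\nu=0,1,2.
\end{equation}
In this subsection, we let $K_s(x,y)=\sum_km_s(k)e(k(x-y))$. This kernel has rank at most $2^{s+2}+1$.

\begin{theorem}\label{thm:fourier}
For every $L$, the kernels $K_0,\ldots,K_L$ are multiscale with weights $\lambda_s=C2^{(1-r)s}$. The factors in their block forms are trigonometric polynomials.
\end{theorem}

\begin{proof}
We begin with a localization estimate. Let $n\geq1$, and let $\psi$ be a smooth function supported in an interval of length $4n$, with $|\psi|\leq\Lambda$ and $|\psi''|\leq\Lambda n^{-2}$. Then
\begin{equation}\label{eq:local}
\Big|\sum_k\psi(k)e(kz)\Big|\leq\frac{C\Lambda n}{(1+n\|z\|)^2}.
\end{equation}
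Indeed, the sum is at most $(4n+1)\Lambda$ in magnitude. Multiplying it by $(1-e(z))^2$ replaces $\psi$ by its second difference, and the result is at most $(4n+3)\Lambda n^{-2}$ in magnitude. Since $|1-e(z)|\geq4\|z\|$, these two bounds give \eqref{eq:local}.

Now fix $a$ and put $n=2^a$. The blocks are $b=0,\ldots,4n-1$. With $z_b=b/(4n)$, define
$$
\Omega_b(x)=\Psi_b(x)=\tfrac1{10}\,(1+n\|x-z_b\|)^{-2}.
$$
This is an envelope, because $2\sum_{j\geq0}(1+j/4)^{-2}\leq10$. It does not depend on $s$.

Fix a smooth function $\theta$, supported in $[-1,1]$, with $\sum_{u\in\mathbb Z}\theta(\xi-u)=1$. For $s\geq a$ and $u\in\mathbb Z$, let
$$
\Phi_u(z)=\sum_km_s(k)\,\theta(k/n-u)\,e(kz),\qquad V_u(z)=\sum_k\eta(k/n-u)\,e(kz).
$$
Then $K_s(x,y)=\sum_u\Phi_u(x-y)$. The polynomial $\Phi_u$ vanishes unless $|u|\leq2^{s-a+1}+1$, which leaves at most $7\cdot2^{s-a}$ values of $u$.

The frequencies of $\Phi_u$ lie in $[n(u-1),n(u+1)]$, where the coefficients of $V_u$ equal $1$. A frequency of $\Phi_u$ and a frequency of $V_u$ differ by at most $3n$, so they are congruent modulo $4n$ only if they are equal. Consequently,
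$$
\Phi_u(x-y)=\frac1{4n}\sum_{b}\Phi_u(x-z_b)\,V_u(z_b-y).
$$
Since $2^s\geq n$, the estimates \eqref{eq:symbol} and \eqref{eq:local} give
$$
|\Phi_u(x-z_b)|\leq C2^{-rs}n\,\Omega_b(x),\qquad|V_u(z_b-y)|\leq Cn\,\Psi_b(y).
$$
After normalizing the factors, we obtain the form \eqref{eq:block} with $\gamma_u=C2^{-rs}n$. The total weight is at most $7\cdot2^{s-a}\cdot C2^{-rs}n=7C\,2^{(1-r)s}$.
\end{proof}

\paragraph{The upper bound.}
We may assume that $M$ is large. Write $|\bm s|=s_1+\cdots+s_d$ and $K_{\bm s}=K_{s_1}\otimes\cdots\otimes K_{s_d}$. We have $\|K_{\bm s}\|_\infty\leq C2^{(1-r)|\bm s|}$ and $r>1$, so the series
$$
F(\bm x-\bm y)=\sum_{\bm s}K_{\bm s}(\bm x,\bm y)
$$
converges uniformly. For $\ell\geq1$, the terms with $|\bm s|\leq\ell$ have total rank at most $C_12^\ell\ell^{d-1}$, where $C_1$ depends only on $d$. Let $\ell$ be the largest integer for which this bound is at most $M/4$. Then
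\begin{equation}\label{eq:ell}
2^\ell\ell^{d-1}\asymp M,\qquad\ell\asymp\log M .
\end{equation}
Let $L=\lceil r\log M/(r-1)\rceil$. We split the series into three parts.
\begin{itemize}
\item The terms with $|\bm s|\leq\ell$ are kept exactly.
\item The terms with $|\bm s|>\ell$ and $\max_is_i>L$ are discarded. This causes an error of at most $C2^{(1-r)L}\leq CM^{-r}$.
\item The remaining terms are approximated by Theorem \ref{thm:multiscale}, with rank $\lfloor M/4\rfloor$. Here $T\leq C$, and
$$
\Gamma\leq C\sum_{|\bm s|>\ell}2^{(1-r)|\bm s|}\leq C2^{(1-r)\ell}\ell^{d-1}\leq CM2^{-r\ell}.
$$
By \eqref{eq:ell}, the error is at most $C\sqrt M\,2^{-r\ell}\leq CM^{-r+1/2}(\log M)^{(d-1)r}$.
\end{itemize}
The resulting kernel has rank at most $M/2$. Since $F$ is real, we can take the real part, which at most doubles the rank and does not increase the error. We obtain real trigonometric polynomials $g_j,h_j$ with
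$$
\sup_{\bm x,\bm y}\Big|F(\bm x-\bm y)-\sum_{j=1}^Mg_j(\bm x)h_j(\bm y)\Big|\leq CM^{-r+1/2}(\log M)^{(d-1)r}.
$$
No Fourier coefficient of $F$ vanishes. Hence there are trigonometric polynomials $\tilde h_j$ with $\langle F*\varphi,\tilde h_j\rangle=\langle\varphi,h_j\rangle$ for all $\varphi\in L_1$. Integrating the last estimate against $\varphi(\bm y)$ shows that $Sf=\sum_j\langle f,\tilde h_j\rangle g_j$ has the stated error on $W^r_1$. This bounds the linear width, and therefore all three widths.

\paragraph{The lower bound.}
We use the classical method of averaging over translations; see \cite{Tbook}. Let $\sigma_1\geq\sigma_2\geq\cdots$ be the numbers $|\widehat F(\bm k)|=\prod_i\max\{1,|k_i|\}^{-r}$ in decreasing order. For $\rho\geq2$, the number of $\bm k\in\mathbb Z^d$ with $\prod_i\max\{1,|k_i|\}\leq\rho$ has order $\rho(\log\rho)^{d-1}$. Thus $\sigma_{2M}\asymp M^{-r}(\log M)^{(d-1)r}$.

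Let $P_V$ be the orthogonal projection onto a subspace $V\subset L_2$ of dimension at most $M$, and let $e_{\bm k}(\bm x)=e(\bm k\cdot\bm x)$. The numbers $\|P_Ve_{\bm k}\|_2^2$ lie in $[0,1]$ and add up to at most $M$. Therefore
\begin{equation}\label{eq:average}
\int_{\T^d}\mathrm{dist}_{L_2}\big(F(\cdot-\bm y),V\big)^2\,d\bm y
=\sum_{\bm k}|\widehat F(\bm k)|^2\big(1-\|P_Ve_{\bm k}\|_2^2\big)\geq\sum_{j>M}\sigma_j^2\geq M\sigma_{2M}^2 .
\end{equation}
Since $F$ is continuous, each translate of $F$ lies in the uniform closure of $W^r_1$. So \eqref{eq:average} shows that the Kolmogorov width is at least $\sqrt M\sigma_{2M}$.

For the Gelfand width, suppose that $\|f\|_\infty\leq\epsilon$ for every $f\in W^r_1$ annihilated by $l_1,\ldots,l_M$. Define the continuous functions $v_j(\bm y)=l_j(F(\cdot-\bm y))$, so that $l_j(F*\varphi)=\langle\varphi,v_j\rangle$. For each $\bm x$, the functional $\varphi\mapsto(F*\varphi)(\bm x)$ has norm at most $\epsilon$ on the subspace of $L_1$ annihilated by $v_1,\ldots,v_M$. By the Hahn--Banach theorem, $F(\bm x-\cdot)$ is within $\epsilon$ of the span of the $v_j$ in $L_\infty$. Applying \eqref{eq:average} to the reflection of $F$ gives $\epsilon\geq\sqrt M\sigma_{2M}$. The proof of Theorem \ref{thm:main} is complete.

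\section{Conclusion}\label{sec:conclusion}
We have found the exact order of the Kolmogorov, Gelfand and linear widths of $W^r_1$ in the uniform norm, in every dimension. We have also found the optimal error for signals of bounded mixed variation on a grid when the number of measurements is a power of the grid size, and with it the approximate rank of the greater-than matrix for polynomially small error. In each case, a single code shared by many dyadic levels removes the factor that random projections lose.

Two questions remain. The first is the approximate rank of the greater-than matrix for constant error. There $M$ is only polylogarithmic in $N$, so the degree of our polynomials and the number of windows both grow, and \eqref{eq:1dupper} is weaker than \eqref{eq:random}. The second is the Kolmogorov width of $W^r_p$ in $L_\infty$ for $1<p<2$. Our proof uses the fact that $W^r_1$ has the same closure as the absolutely convex hull of the translates of one kernel. For $p>1$, one would have to control the errors coming from many unrelated translates at once.

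\begin{thebibliography}{99}

\bibitem{ALSV} N. Alon, T. Lee, A. Shraibman and S. Vempala, The approximate rank of a matrix and its algorithmic applications, in \emph{Proc. 45th ACM Symposium on Theory of Computing}, 2013, pp. 675--684.

\bibitem{BDL} K. Bairaktari, M. E. Dahl and K. G. Larsen, The binary tree mechanism is optimal for differentially private continual counting, arXiv:2607.00876, 2026.

\bibitem{CaiXu} J.-F. Cai and W. Xu, Guarantees of total variation minimization for signal recovery, \emph{Information and Inference}, 4 (2015), pp. 328--353.

\bibitem{DeVore} R. A. DeVore, Deterministic constructions of compressed sensing matrices, \emph{J. Complexity}, 23 (2007), pp. 918--925.

\bibitem{DTU} D. D\~ung, V. Temlyakov and T. Ullrich, \emph{Hyperbolic Cross Approximation}, Birkh\"auser, 2018.

\bibitem{GM} S. Ganguly and A. Majumder, CR-precis: A deterministic summary structure for update data streams, arXiv:cs/0609032, 2006.

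\bibitem{Hollig} K. H\"ollig, Approximationszahlen von Sobolev-Einbettungen, \emph{Math. Ann.}, 242 (1979), pp. 273--281.

\bibitem{Kashin} B. S. Kashin, The diameters of octahedra, \emph{Uspekhi Mat. Nauk}, 30:4 (1975), pp. 251--252.

\bibitem{KMR} B. S. Kashin, Yu. V. Malykhin and K. S. Ryutin, Kolmogorov width and approximate rank, \emph{Proc. Steklov Inst. Math.}, 303 (2018), pp. 140--153.

\bibitem{LS} T. Lee and A. Shraibman, An approximation algorithm for approximation rank, in \emph{Proc. 24th IEEE Conference on Computational Complexity}, 2009, pp. 351--357.

\bibitem{NNW} J. Nelson, H. L. Nguyen and D. P. Woodruff, On deterministic sketching and streaming for sparse recovery and norm estimation, \emph{Linear Algebra Appl.}, 441 (2014), pp. 152--167.

\bibitem{T96} V. N. Temlyakov, An inequality for trigonometric polynomials and its application for estimating the Kolmogorov widths, \emph{East J. Approx.}, 2 (1996), pp. 253--262.

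\bibitem{Tbook} V. Temlyakov, \emph{Multivariate Approximation}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
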